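\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cj}[1]{\boldsymbol{c}_{#1}}
\newcommand{\row}[1]{\langle #1\rangle}
\newcommand{\up}[1]{{}^{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

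\title{A classification of arbitrary extensions of partial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broto and Gonzalez classified the extensions of partial groups that are fibre bundles. We remove this hypothesis. Every projection of partial groups has an abstract kernel, an abstract kernel is realized if and only if a class in $H^3$ vanishes, and its realizations then form a torsor under $H^2$. We make the theory explicit for a class of extensions that contains the fibre bundles and all quotient maps of localities, and we show that in this setting every class in $H^3$ is an obstruction.
\end{abstract}

\maketitle

Chermak's partial groups \cite{Ch1} are sets with an inversion and with a product that is defined on some words only. The main examples are localities, which model the $p$-local structure of finite groups. Broto and Gonzalez \cite{BG} (see also \cite{Go}) carried the classical theory of group extensions over to sequences $\M\to\E\to\HH$ of partial groups, under the hypothesis that $\E\to\HH$ is a fibre bundle of simplicial sets. They describe these bundles by twisting pairs \cite[Theorem 4.5]{BG}. They also prove that an outer action of $\HH$ on $\M$ comes from a bundle exactly when a class in $H^3(\HH;Z(\M))$ vanishes, and that the bundles then form a torsor under $H^2(\HH;Z(\M))$ \cite[Theorem 4.11]{BG}. Pfammatter \cite{Pf} has made computations within the same framework. Related constructions are the semidirect products of Grazian and Henke \cite{GH} and the extensions of transporter systems by $p$-groups of Oliver and Ventura \cite{OV}.

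The bundle hypothesis is restrictive. It forces all fibres to have the same size, which fails in general for Chermak's quotient of a locality by a partial normal subgroup \cite{Ch2}. The problem of relating these quotients to extension theory is raised in the introduction of \cite{Go}.

In this paper an extension is any homomorphism $\tau\colon\E\to\HH$ that is surjective on multipliable words. We attach to $\tau$ a \emph{germ} $F$, which records $\E$ as a space over $\HH$ on which the kernel $\M$ acts by left multiplication, and an outer action $\alpha$ of $\HH$ on $F$. The centre of a germ is a coefficient system $\calz$ on $\HH$ which need not be locally constant. We show that all extensions are described by twisting pairs (Theorem~\ref{structure}). Our main result (Theorem~\ref{classification}) is that an \emph{abstract kernel} $(F,\alpha)$ comes from an extension if and only if a class
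\[
[\kappa]\in H^3(\HH;\calz)
\]
vanishes, and that $H^2(\HH;\calz)$ then acts freely and transitively on the classes of its realizations. No hypothesis is made on $\M$, $\HH$ or $\tau$. The price of this generality is that the germ is part of the data, and that a realization includes an identification of its germ with $F$. Some datum beyond $\M$ is unavoidable: the fold map from a wedge of any number of copies of $\HH$ onto $\HH$ has trivial kernel.

The theory becomes explicit for \emph{Schreier extensions}, in which each fibre has an element that can be multiplied wherever some element of that fibre can. Their germs are decreasing families of partial groups $\M^\sigma\subseteq\M$, the partial group $\E$ is given by a closed formula, and the classification is up to ordinary equivalence of extensions (Theorem~\ref{schreier}). The two theorems of Broto and Gonzalez are the case of a constant family.

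We prove two further results about this class. First, every quotient map of a locality is a Schreier extension, and every extension with the same abstract kernel is again a locality. Thus $H^2(\HH;\calz)$ classifies localities (Theorem~\ref{localities}). Second, every class in $H^3(\HH;\calz)$ is an obstruction (Theorem~\ref{realization}). This is the analogue of a theorem of Eilenberg and Mac Lane \cite{EM}, and it is false for fibre bundles (Example~\ref{sphere}).

The cocycle calculations we use are those of \cite{EM}, and gluing local models along a crossed module is familiar from the theory of $2$-gerbes \cite{Br}. The formulae for Schreier extensions resemble those for twisted partial actions of groups \cite{Ex,DK,DKM}. The work here lies in finding the local model of an arbitrary extension, and in showing that gluing it up to homotopy always produces a partial group.

\medskip
\textbf{Organization of the paper.} Section~\ref{Ssym} fixes notation for partial groups. In Section~\ref{Sgerm} we define germs and study their automorphisms. Section~\ref{Sext} contains the structure and classification theorems. Schreier extensions are treated in Section~\ref{Sschreier}, localities in Section~\ref{Sloc}, and the realization of obstructions in Section~\ref{Sreal}.

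\section{Partial groups as symmetric sets}\label{Ssym}

A \emph{symmetric set} is a contravariant functor $\M$ from nonempty finite sets to sets. We call $x\in\M(A)$ a simplex with vertex set $A$, and we put $\M_n=\M(\{0,\dots,n\})$. Any two vertices $a,b$ of $x$ determine an edge $x_{ab}\in\M_1$.

We use the following theorem of Hackney and Lynd \cite[Theorem A and \S3]{HL}. The category of partial groups is equivalent to that of symmetric sets $\M$ such that $\M_0$ is a point and each $x\in\M(A)$ is determined by its edges along a spanning tree of $A$. If this holds for one tree on each $A$, then it holds for all trees. The elements of the partial group are the edges, and a word is multipliable when it has the form $(x_{01},\dots,x_{n-1,n})$ with $x\in\M_n$. Its product is then $x_{0n}$, and we write $x=[x_{01}|\dots|x_{n-1,n}]$. Also $x_{aa}=1$ and $x_{ba}=x_{ab}^{-1}$. Every nonempty symmetric subset of a partial group is a partial group. A group $G$, regarded as a partial group, is denoted $BG$.

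\begin{defi}
The \emph{row} of $x\in\M(A)$ at $a\in A$ is the set $\{x_{ab}\mid b\in A\}$. A \emph{row of $\M$} is a row of one of its simplices. For a simplex $[g_1|\dots|g_n]$ we write
\[
\row{g_1|\dots|g_n}=\{1,\,g_1,\,g_1g_2,\,\dots,\,g_1\cdots g_n\}.
\]
\end{defi}

Any subset of a row that contains $1$ is a row. If $\sigma$ is a row, then $(g^{-1}h)_{g,h\in\sigma}$ is a simplex, and so $g^{-1}\sigma$ is a row for each $g\in\sigma$.

Let $X$ be the row of $x\in\M(A)$ at $a$, and suppose that $X\cup\{y\}$ is a row. Then $x$ extends uniquely to a simplex on $A\sqcup\{a'\}$ whose edge from $a$ to $a'$ is $y$. Indeed, a simplex with row $X\cup\{y\}$ can be pulled back so as to have the required edges at $a$, and these edges determine it. We call this operation \emph{attaching $y$ at $a$}.

\begin{defi}
$N(\M)$ is the set of $n\in\M_1$ such that $X\cup\{n\}$ and $X\cup\{n^{-1}\}$ are rows for every row $X$.
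\end{defi}

Attaching elements of $N(\M)$ one after another shows that $N(\M)$ is a subgroup of $\M$. Given $x\in\M(A)$ and elements $n_a\in N(\M)$, attaching $n_a^{-1}$ at each vertex $a$ shows that
\begin{equation}\label{gauge}
(n_a\,x_{ab}\,n_b^{-1})_{a,b\in A}\in\M(A).
\end{equation}
In particular $\cj n(x)=nxn^{-1}$ defines a homomorphism $N(\M)\to\Aut(\M)$. Its kernel is the centre $Z(\M)$ and its cokernel is $\Out(\M)$. These are the groups of \cite[\S2]{BG}, with the invertibility of $\cj n$ built into the definition.

\section{Germs and their automorphisms}\label{Sgerm}

In this section we introduce the object that replaces the fibre of a bundle. A partial group $\HH$ is fixed, and $\sigma,\rho$ denote rows of $\HH$.

\begin{defi}
An \emph{extension} of $\HH$ by $\M$ is a homomorphism of partial groups $\tau\colon\E\to\HH$ that is surjective on simplices of every dimension, together with an identification of $\M$ with the preimage of the vertex. Two extensions are \emph{equivalent} if they are related by an isomorphism that induces the identity on $\M$ and on $\HH$.
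\end{defi}

Such maps $\tau$ are also known as projections. Every homomorphism of partial groups is an extension of its image.

A \emph{coloured set} is a finite set $A$ with a map $c\colon A\to\HH_1$ whose image is a row. Coloured sets and colour preserving maps form a category $\calc$. Let $\calc_\sigma$ be the full subcategory of those with $c(A)\supseteq\sigma$, so that $\calc_{\{1\}}=\calc$. We often omit $c$ from the notation.

\begin{defi}
A \emph{germ} over $\HH$ is a contravariant functor $F$ from $\calc$ to nonempty sets with the following properties.
\begin{enumerate}
\item[(G1)] If $A$ is a point, then so is $F(A)$.
\item[(G2)] If $A=A'\cup A''$ and $A'\cap A''$ has a point of colour $1$, then an element of $F(A)$ is determined by its restrictions to $A'$ and $A''$.
\end{enumerate}
The restriction of $F$ to sets of constant colour $1$ is a partial group, the \emph{kernel} of $F$. The germ of an extension $\tau\colon\E\to\HH$ is
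\[
F_\tau(A,c)=\{x\in\E(A)\mid \tau(x_{ab})=c(a)^{-1}c(b)\text{ for all }a,b\in A\}.
\]
\end{defi}

Fix a germ $F$. For $g\in\sigma$, the rule $(A,c)\mapsto(A,g^{-1}c)$ is an isomorphism $\calc_\sigma\cong\calc_{g^{-1}\sigma}$. Let $\Aut_g(\sigma)$ be the set of natural bijections
\[
T\colon F(A,g^{-1}c)\longrightarrow F(A,c),\qquad (A,c)\in\calc_\sigma.
\]
Composition gives maps $\Aut_g(\sigma)\times\Aut_h(g^{-1}\sigma)\to\Aut_{gh}(\sigma)$.

Put $I=\{0,1\}$. In this section a product $A\times J$ is coloured through $A$. For $y\in F(A\times J)$ and $i,j\in J$, we write $y|_i\in F(A)$ for the restriction to $A\times\{i\}$, and $y|_{i,j}\in F(A\times I)$ for the pullback along $0\mapsto i$, $1\mapsto j$.

\begin{defi}
A \emph{homotopy over $\sigma$} is a natural map $\nu\colon F(A)\to F(A\times I)$, $A\in\calc_\sigma$, such that $\nu(x)|_0=x$. We put $\partial\nu(x)=\nu(x)|_1$, and define
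\[
\caln(\sigma)=\{\nu\mid\partial\nu\in\Aut_1(\sigma)\},\qquad
\calz(\sigma)=\{\nu\mid\partial\nu=\Id\}.
\]
For $T\in\Aut_g(\sigma)$ and $\nu\in\caln(g^{-1}\sigma)$ we put $\up T\nu=T\circ\nu\circ T^{-1}\in\caln(\sigma)$.
\end{defi}

All these objects restrict from $\sigma$ to any larger row, and we suppress restrictions from the notation.

Let $\mu,\nu$ be homotopies over $\sigma$, let $x\in F(A)$, and put $q=\nu(\mu(x))\in F(A\times I\times I)$. By naturality,
\begin{equation}\label{square}
q|_{00,10}=\mu(x),\quad q|_{10,11}=\nu(\partial\mu(x)),\quad
q|_{00,01}=\nu(x),\quad q|_{01,11}=\partial\nu(\mu(x)).
\end{equation}
We define the product of the two homotopies by $(\nu\mu)(x)=q|_{00,11}$.

\begin{prop}\label{crossed}
$\caln(\sigma)$ is a group, and $\partial\colon\caln(\sigma)\to\Aut_1(\sigma)$ is a homomorphism with kernel $\calz(\sigma)$. The maps $\nu\mapsto\up T\nu$ are isomorphisms of groups, and
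\[
\partial(\up T\nu)=T\,\partial\nu\,T^{-1},\qquad \up{\partial\nu}\mu=\nu\mu\nu^{-1}.
\]
In particular $\calz(\sigma)$ is central in $\caln(\sigma)$, and $\partial\caln(\sigma)$ acts trivially on it.
\end{prop}

\begin{proof}
Both bracketings of $\nu\mu\lambda$ send $x$ to $\nu(\mu(\lambda(x)))|_{000,111}$. Pullback along $A\times I\to A$ is a unit, and $\partial(\nu\mu)=\partial\nu\,\partial\mu$ by \eqref{square}. The assertions about $\up T\nu$ are immediate from the definitions.

Comparing with the restriction of $q$ to $A\times\{00,10,11\}$ and using (G2), we see that for every $y\in F(A\times\{0,1,2\})$,
\begin{equation}\label{triangle}
y|_{0,1}=\mu(x)\ \text{ and }\ y|_{1,2}=\nu(\partial\mu(x))
\quad\Longrightarrow\quad y|_{0,2}=(\nu\mu)(x).
\end{equation}
For $\nu\in\caln(\sigma)$, define $\bar\nu\in\caln(\sigma)$ by $\bar\nu(x)=\nu((\partial\nu)^{-1}x)|_{1,0}$. Applying \eqref{triangle} to the pullback of $\nu(x)$ along $0,1,2\mapsto0,1,0$ gives $\bar\nu\nu=1$. So $\caln(\sigma)$ is a group.

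Finally, $q|_{01,11}=(\up{\partial\nu}\mu)(\partial\nu(x))$. Applying \eqref{triangle} to the restriction of $q$ to $A\times\{00,01,11\}$ gives $(\up{\partial\nu}\mu)\,\nu=\nu\mu$.
\end{proof}

The key property of homotopies is that they can be prescribed independently on each colour. For $K\subseteq\HH_1$, let $\chi_K(a)$ be $1$ if $c(a)\in K$ and $0$ otherwise. For $\nu\in\caln(\sigma)$, let $\nu[K](x)$ be the pullback of $\nu(x)$ along $(a,i)\mapsto(a,i\chi_K(a))$. Thus $\nu[K]$ is a homotopy that moves only the vertices with colour in $K$. We call $\nu[k]=\nu[\{k\}]$ the \emph{$k$-component} of $\nu$.

\begin{lmm}\label{components}
The following hold.
\begin{enumerate}[\rm(a)]
\item The map $\nu\mapsto\nu[k]$ is an endomorphism of $\caln(\sigma)$, and commutes with restriction. If $T\in\Aut_g(\sigma)$, $\nu\in\caln(g^{-1}\sigma)$ and $k\in g^{-1}\sigma$, then $\up T(\nu[k])=(\up T\nu)[gk]$.
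\item Suppose that $\nu_k\in\caln(\sigma\cup\{k\})$ is given for each $k$ such that $\sigma\cup\{k\}$ is a row. Then there is a unique $\nu\in\caln(\sigma)$ with $\nu[k]=\nu_k[k]$ in $\caln(\sigma\cup\{k\})$ for all such $k$.
\end{enumerate}
\end{lmm}

\begin{proof}
By naturality, $(\nu[K]\,\mu[L])(x)$ is the pullback of $q=\nu(\mu(x))$ along
\[
(a,i)\longmapsto(a,\,i\chi_L(a),\,i\chi_K(a)).
\]
Taking $K=L$ gives $\nu[K]\mu[K]=(\nu\mu)[K]$. Hence $\nu[K]$ is invertible, and the first assertion of (a) follows. The others are clear.

If $K\cap L=\emptyset$, the displayed map lands in $A\times\{00,10,01\}$. By (G2), the restriction of $q$ to this set is the unique element having $\mu(x)$ and $\nu(x)$ as its two faces at $00$. This description is symmetric in $\mu$ and $\nu$, so $\nu[K]$ and $\mu[L]$ commute. When $\mu=\nu$ that element is a pullback of $\nu(x)$, and we obtain $\nu[K]\nu[L]=\nu[K\cup L]$. Consequently $\nu=\prod_k\nu[k]$. The product makes sense because $\nu[k]$ agrees with the unit on every coloured set in which the colour $k$ does not occur. This proves uniqueness in (b).

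For existence, extend $\nu_k[k]$ to $\calc_\sigma$ by letting it agree with the unit on the coloured sets in which $k$ does not occur. This is natural, since $\nu_k[k]$ moves only vertices of colour $k$. We get elements $\lambda_k\in\caln(\sigma)$ with $\lambda_k[k]=\lambda_k$, and $\lambda_k[l]=1$ for $l\ne k$. They commute with each other, and $\nu=\prod_k\lambda_k$ has the required components.
\end{proof}

\section{Twisting pairs and extensions}\label{Sext}

In this section we describe and classify all extensions with a given germ. Throughout, $F$ is a germ over $\HH$ with kernel $\M$.

\begin{defi}\label{twisting}
A \emph{twisting pair} $(t,\eta)$ for $F$ consists of elements $t(g)\in\Aut_g(\row g)$ for $g\in\HH_1$ and $\eta(g,h)\in\caln(\row{g|h})$ for $[g|h]\in\HH_2$, subject to the following conditions, where $\up g\nu$ stands for $\up{t(g)}\nu$.
\begin{enumerate}[\rm(a)]
\item $t(g)\,t(h)=\partial\eta(g,h)\,t(gh)$ over $\row{g|h}$.
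\item $t(1)=\Id$ and $\eta(1,g)=\eta(g,1)=1$.
\item $\up g\eta(h,k)\,\eta(g,hk)=\eta(g,h)\,\eta(gh,k)$ over $\row{g|h|k}$, for all $[g|h|k]\in\HH_3$.
\end{enumerate}
The pair is \emph{strict} if $\eta=1$. An \emph{outer action} on $F$ is a family of cosets $\alpha(g)=\partial\caln(\row g)\,t(g)$, where $(t,\eta)$ satisfies (a) and (b). We then call $(F,\alpha)$ an \emph{abstract kernel}.
\end{defi}

By Proposition~\ref{crossed}, the isomorphisms $\calz(g^{-1}\sigma)\to\calz(\sigma)$, $z\mapsto\up gz$, depend only on $\alpha$ and satisfy $\up g(\up hz)=\up{gh}z$. We call the resulting coefficient system $\calz$ the \emph{centre} of $(F,\alpha)$. An $n$-cochain assigns to each $[g_1|\dots|g_n]\in\HH_n$ an element of $\calz(\row{g_1|\dots|g_n})$, which is trivial if some $g_i=1$. The groups $H^n(\HH;\calz)$ are defined by the usual coboundary
\[
\delta z(\boldsymbol g)=\up{g_1}z(d_0\boldsymbol g)\cdot\prod_{i=1}^{n+1}z(d_i\boldsymbol g)^{(-1)^i},
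\qquad \boldsymbol g=[g_1|\dots|g_{n+1}].
\]

\begin{defi}
An \emph{$F$-extension} is an extension $\tau\colon\E\to\HH$ with an isomorphism $\iota\colon F\to F_\tau$. Two $F$-extensions are \emph{equivalent} if there are an isomorphism $\varphi\colon\E\to\E'$ over $\HH$ and an element $\nu\in\caln(\{1\})$ such that $\nu[1]=1$ and $\varphi\,\iota=\iota'\,\partial\nu$.
\end{defi}

In other words, $\varphi$ respects the identifications of the germs up to a homotopy that is constant on $\M$. Since $F_\tau(A,g^{-1}c)=F_\tau(A,c)$ as subsets of $\E(A)$, an $F$-extension has a strict twisting pair
\[
t_\iota(g)=\iota_{(A,c)}^{-1}\circ\iota_{(A,g^{-1}c)},
\]
and hence an outer action.

Given elements $\theta_g\in\caln(\row g)$ with $\theta_1=1$, we modify a pair $(t,\eta)$ by the formulae
\begin{equation}\label{modify}
t'(g)=\partial\theta_g\,t(g),\qquad
\eta'(g,h)=\theta_g\cdot\up g\theta_h\cdot\eta(g,h)\cdot\theta_{gh}^{-1}.
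\end{equation}
By Proposition~\ref{crossed}, this is an action of the group of all such families $\theta$ on the set of pairs satisfying (a) and (b). Pairs in the same orbit are called \emph{equivalent}. The next lemma shows in particular that the action preserves condition (c).

\begin{lmm}\label{kappa}
Let $(t,\eta)$ satisfy conditions {\rm(a)} and {\rm(b)} of Definition~\ref{twisting}. The equation
\[
\up g\eta(h,k)\,\eta(g,hk)=\kappa(g,h,k)\,\eta(g,h)\,\eta(gh,k)
\]
defines a $3$-cocycle $\kappa$ with values in $\calz$. It is unchanged by \eqref{modify}. Replacing $\eta$ by $z\eta$, for a $2$-cochain $z$, multiplies it by $\delta z$.
\end{lmm}

\begin{proof}
Each identity below involves the faces of one simplex of $\HH$ only, and is computed over the row of that simplex. Expanding $t(g)t(h)t(k)$ in two ways gives $\partial\kappa(g,h,k)=\Id$. With (b), this shows that $\kappa$ is a cochain. The last assertion is clear. By (a) and Proposition~\ref{crossed},
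\begin{equation}\label{commute}
\up g(\up h\nu)\,\eta(g,h)=\eta(g,h)\,\up{gh}\nu.
\end{equation}

For $[g|h|k|l]\in\HH_4$, put
\[
U=\up g(\up h\eta(k,l))\cdot\up g\eta(h,kl)\cdot\eta(g,hkl),\qquad
V=\eta(g,h)\,\eta(gh,k)\,\eta(ghk,l).
\]
Rewriting $U$ by the definition of $\kappa$, starting with its first two factors, gives
\[
U=\up g\kappa(h,k,l)\,\kappa(g,hk,l)\,\kappa(g,h,k)\,V.
\]
Starting with the last two factors and using \eqref{commute} gives $U=\kappa(g,h,kl)\,\kappa(gh,k,l)\,V$. Hence $\delta\kappa=1$.

Finally, let $(t',\eta')$ be as in \eqref{modify}, and put $\Theta=\theta_g\cdot\up g\theta_h\cdot\up g(\up h\theta_k)$. Then
\begin{align*}
\up{t'(g)}\eta'(h,k)\,\eta'(g,hk)&=\Theta\cdot\up g\eta(h,k)\,\eta(g,hk)\cdot\theta_{ghk}^{-1},\\
\eta'(g,h)\,\eta'(gh,k)&=\Theta\cdot\eta(g,h)\,\eta(gh,k)\cdot\theta_{ghk}^{-1}.
\end{align*}
Since $\kappa$ is central, it is unchanged.
\end{proof}

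\begin{thm}\label{structure}
The assignment $(\E,\iota)\mapsto(t_\iota,1)$ induces a bijection between equivalence classes of $F$-extensions and equivalence classes of twisting pairs for $F$.
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{Each strict pair $(t,1)$ comes from an $F$-extension, which is unique up to an isomorphism over $\HH$ commuting with $\iota$.}

For $h\in\HH(A)$ and $a\in A$, let $c_a$ be the colouring $b\mapsto h_{ab}$. Thus $c_b=h_{ab}^{-1}c_a$. Define
\[
\E_t(A)=\bigl\{(h,(x_a)_{a\in A})\bigm| h\in\HH(A),\ x_a\in F(A,c_a),\ x_a=t(h_{ab})\,x_b\bigr\}.
\]
A map $f\colon B\to A$ sends $(h,(x_a))$ to $(f^*h,(f^*x_{f(b)})_{b\in B})$. Since the $t(g)$ are natural, this makes $\E_t$ a symmetric set over $\HH$. Since $t$ is strict, for each $a$ the projection to $x_a$ is a bijection from the fibre over $h$ onto $F(A,c_a)$. Hence $\E_t\to\HH$ is surjective, and $\E_t$ has one vertex by (G1).

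The edges of a simplex at a vertex $a$ determine $h$ and the restrictions of $x_a$ to the sets $\{a,b\}$. By (G2) they determine $x_a$, and hence the simplex. So $\E_t$ is a partial group.

Projection to $x_a$, for any $a$ of colour $1$, identifies the germ of $\E_t$ with $F$. It does not depend on $a$, because $t(1)=\Id$, and the associated strict pair is $(t,1)$. If $(\E,\iota)$ is any $F$-extension with $t_\iota=t$, then $x\mapsto(\tau(x),(\iota_{(A,c_a)}^{-1}x)_a)$ is the required isomorphism $\E\to\E_t$.

\smallskip
\textbf{Step 2.} \emph{Every twisting pair $(t,\eta)$ is equivalent to a strict one.}

The set $\row g\cup\{l\}$ is a row exactly when $l=gk$ for some $[g|k]\in\HH_2$, and $k$ is then unique. By Lemma~\ref{components}(b) there is a unique $\theta_g\in\caln(\row g)$ such that
\begin{equation}\label{theta}
\theta_g[gk]=\eta(g,k)^{-1}[gk]\qquad\text{for all }[g|k]\in\HH_2.
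\end{equation}
We have $\theta_1=1$. Let $(t',\eta')$ be given by \eqref{modify}. If $\row{g|h}\cup\{l\}$ is a row, then $l=ghk$ with $[g|h|k]\in\HH_3$. Over this row, Lemma~\ref{components}(a) and condition (c) give
\[
\eta'(g,h)[l]=\bigl(\eta(g,hk)^{-1}\cdot\up g\eta(h,k)^{-1}\cdot\eta(g,h)\cdot\eta(gh,k)\bigr)[l]=1.
\]
Hence $\eta'=1$, by the uniqueness in Lemma~\ref{components}(b).

\smallskip
\textbf{Step 3.} \emph{Two strict pairs are equivalent if and only if their $F$-extensions are.}

By Step 1, the $F$-extensions of $(t,1)$ and $(t',1)$ are equivalent if and only if there is $\nu\in\caln(\{1\})$ with $\nu[1]=1$ and
\begin{equation}\label{conjugate}
t'(g)=\partial\nu\;t(g)\;(\partial\nu)^{-1}\qquad\text{for all }g\in\HH_1.
\end{equation}
Given such a $\nu$, the family $\theta_g=\nu\cdot\up g\nu^{-1}$ carries $(t,1)$ to $(t',1)$.

Conversely, if $\theta$ carries $(t,1)$ to $(t',1)$, then $\theta_{gh}=\theta_g\cdot\up g\theta_h$. Define $\nu\in\caln(\{1\})$ by $\nu[k]=\theta_k[k]$ for all $k$. Then $\nu[1]=1$, and over $\row{g|h}$ we have
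\[
(\theta_g\cdot\up g\nu)[gh]=(\theta_g\cdot\up g\theta_h)[gh]=\nu[gh].
\]
Thus $\theta_g\cdot\up g\nu=\nu$ in $\caln(\row g)$, which gives \eqref{conjugate}.
\end{proof}

In particular, equivalent $F$-extensions have the same outer action. Let $\cale(F,\alpha)$ be the set of equivalence classes of $F$-extensions with outer action $\alpha$.

\begin{thm}\label{classification}
Let $\HH$ be a partial group and let $(F,\alpha)$ be an abstract kernel over $\HH$, with kernel $\M$ and centre $\calz$.
\begin{enumerate}[\rm(a)]
\item There is a class $[\kappa]\in H^3(\HH;\calz)$, depending only on $(F,\alpha)$, which vanishes if and only if $\cale(F,\alpha)\neq\emptyset$.
\item If $[\kappa]$ vanishes, then $\cale(F,\alpha)$ is a torsor under $H^2(\HH;\calz)$.
\item Let $\Gamma$ be the group of automorphisms of $F$ that restrict to the identity on $\M$. The orbits of $\Gamma$ on $\coprod_\beta\cale(F,\beta)$, where $\beta$ runs over all outer actions, are the equivalence classes of extensions of $\HH$ by $\M$ whose germ is isomorphic to $F$ relative to $\M$.
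\end{enumerate}
\end{thm}

\begin{proof}
Choose a pair $(t,\eta)$ that satisfies conditions (a) and (b) of Definition~\ref{twisting} and represents $\alpha$. Any other such pair is equivalent to $(t,z\eta)$ for some $2$-cochain $z$. By Lemma~\ref{kappa}, the class $[\kappa]$ is independent of the choice, and it vanishes if and only if $\alpha$ is represented by a twisting pair. So (a) follows from Theorem~\ref{structure}.

Suppose that $(t,\eta)$ is a twisting pair. Then $(t,z\eta)$ is one if and only if $\delta z=1$. A family $\theta$ fixes $t$ if and only if it takes values in $\calz$, and it then multiplies $\eta$ by $\delta\theta$. Multiplication by $z$ commutes with \eqref{modify}, so it defines an action on classes of twisting pairs. This proves (b), again by Theorem~\ref{structure}.

The group $\Gamma$ acts on $F$-extensions by precomposition with $\iota$. The automorphisms $\partial\nu$ with $\nu[1]=1$ form a normal subgroup of $\Gamma$, by Lemma~\ref{components}(a), so the action passes to equivalence classes. Any two isomorphisms $F\to F_\tau$ that are the identity on $\M$ differ by an element of $\Gamma$. This proves (c).
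\end{proof}

\section{Schreier extensions}\label{Sschreier}

We now single out a class of extensions whose abstract kernels can be described inside $\M$. The name is borrowed from the extension theory of monoids, and the notion of domination from the theory of simplicial complexes \cite{BM}.

\begin{defi}
Let $\tau\colon\E\to\HH$ be an extension. An element $u\in\E_1$ is \emph{dominant} if $X\cup\{u\}$ is a row for every row $X$ of $\E$ with $\tau(u)\in\tau(X)$. We call $\tau$ a \emph{Schreier extension} if each $g\in\HH_1$ has a preimage $u_g$ such that $u_g$ and $u_g^{-1}$ are dominant.
\end{defi}

\begin{defi}
An \emph{$\HH$-filtration} $\M^\bullet$ of a partial group $\M$ is a family of nonempty symmetric subsets $\M^\sigma\subseteq\M$, indexed by the rows of $\HH$, with $\M^{\{1\}}=\M$ and $\M^\rho\subseteq\M^\sigma$ whenever $\sigma\subseteq\rho$. Its germ is
\[
F(A,c)=\M^{c(A)}(A).
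\]
For $g\in\sigma$, an isomorphism $\M^{g^{-1}\sigma}\to\M^\sigma$ is \emph{filtered} if it carries $\M^{g^{-1}\rho}$ onto $\M^\rho$ for all $\rho\supseteq\sigma$. We put
\[
N^\sigma=\bigcap_{\rho\supseteq\sigma}N(\M^\rho),\qquad
Z^\sigma=\bigcap_{\rho\supseteq\sigma}Z(\M^\rho).
\]
\end{defi}

For $y\in\M^\rho(B)$, let $y_\rho\in F(B\times\rho)$ be the pullback of $y$, where $B\times\rho$ is coloured by its second coordinate. A filtered isomorphism defines an element of $\Aut_g(\sigma)$, and is determined by it because $y$ is a face of $y_\sigma$.

An element $n\in N^\sigma$ defines a homotopy $\nu_n\in\caln(\sigma)$, by attaching $n^{-1}$ at every vertex. We have $\partial\nu_n=\cj n$ and $\nu_n\nu_m=\nu_{nm}$, and $\up f\nu_n=\nu_{f(n)}$ for filtered $f$. We therefore regard $N^\sigma$ as a subgroup of $\caln(\sigma)$.

\begin{lmm}\label{reduction}
Let $F$ be the germ of an $\HH$-filtration of $\M$.
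\begin{enumerate}[\rm(a)]
\item Each $T\in\Aut_g(\sigma)$ can be written $T=\partial\nu\,f$, where $f$ is filtered, $\nu\in\caln(\sigma)$ and $\nu[1]=1$. If $\sigma=\{1\}$, then $f$ is the restriction of $T$ to $\M$.
\item If $\nu\in\caln(\sigma)$ and $\partial\nu$ is filtered, then $\nu\in N^\sigma$. In particular $\calz(\sigma)=Z^\sigma$.
\end{enumerate}
\end{lmm}

\begin{proof}
(a) Put $\K^\rho=\M^{g^{-1}\rho}$ for $\rho\supseteq\sigma$. Then $T$ is a natural bijection $\K^{c(A)}(A)\to\M^{c(A)}(A)$ on $\calc_\sigma$. Define a map of symmetric sets $f\colon\K^\sigma\to\M^\sigma$ by
\[
f(y)=T(y_\sigma)|_{B\times\{1\}},\qquad y\in\K^\sigma(B).
\]
If $y\in\K^\rho(B)$, then by naturality we may use $y_\rho$ in place of $y_\sigma$. Hence $f(\K^\rho)\subseteq\M^\rho$.

Let $c(A)=\rho$ and $x\in\K^\rho(A)$. Define $\Lambda(x)\in\M^\rho(A\times I)$ by pulling back $T(x_\rho)$, as a simplex of $\M^\rho$, along
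\[
A\times I\longrightarrow A\times\rho,\qquad (a,0)\mapsto(a,1_\HH),\quad(a,1)\mapsto(a,c(a)).
\]
Then $\Lambda$ is natural in $A$, and $\Lambda(x)|_0=f(x)$. Also $\Lambda(x)|_1=T(x)$, because $a\mapsto(a,c(a))$ preserves colours. In particular $T(x)$ and $f(x)$ agree on the vertices of colour $1$.

The same construction applied to $T^{-1}$ gives a map $f'$ with $f'(\M^\rho)\subseteq\K^\rho$, which agrees with $T^{-1}$ on the vertices of colour $1$. Thus
\[
f'(f(y))=f'(T(y_\sigma))|_{B\times\{1\}}=T^{-1}(T(y_\sigma))|_{B\times\{1\}}=y,
\]
and likewise $ff'=\Id$. So $f$ is a filtered isomorphism, and $\nu=\Lambda\circ f^{-1}$ is as required.

(b) Let $\rho\supseteq\sigma$, and let $\mathbf 1_\rho\in F(\rho)$ be the simplex all of whose edges are $1$. Both ends of $\nu(\mathbf 1_\rho)$ equal $\mathbf 1_\rho$, because $\partial\nu$ is filtered. Hence its edge from $(k,1)$ to $(k,0)$ is an element $n$ that does not depend on $k\in\rho$. By naturality, $n$ does not depend on $\rho$ either.

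Let $x\in F(A)$ with $c(A)=\rho$, and let $a\in A$. The simplex $x_\rho$ restricts to $\mathbf 1_\rho$ on $\{a\}\times\rho$ and to $x$ on the graph of $c$. These two sets share the point $(a,c(a))$. By naturality, the edge of $\nu(x)$ from $(a,1)$ to $(a,0)$ is therefore $n$.

Every simplex of $\M^\rho$ is a face of such an $x$, so $n^{-1}$ can be added to every row of $\M^\rho$. Since $\partial\nu$ is surjective, so can $n$. Hence $n\in N^\sigma$ and $\nu=\nu_n$.
\end{proof}

Call a twisting pair \emph{filtered} if each $t(g)\colon\M^{\row{g^{-1}}}\to\M^{\row g}$ is a filtered isomorphism and $\eta(g,h)\in N^{\row{g|h}}$. By Lemma~\ref{reduction}, every twisting pair for the germ of $\M^\bullet$ is equivalent to a filtered one. Likewise, an outer action on this germ amounts to a family of filtered isomorphisms $t(g)$, each given modulo conjugation by $N^{\row g}$, such that $t(1)=\Id$ and $t(g)t(h)t(gh)^{-1}$ acts on $\M^{\row{g|h}}$ as conjugation by an element of $N^{\row{g|h}}$. We call this an outer action on $\M^\bullet$.

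\begin{thm}\label{schreier}
Let $\M$ and $\HH$ be partial groups.
\begin{enumerate}[\rm(a)]
\item A filtered twisting pair $\phi=(t,\eta)$ for an $\HH$-filtration $\M^\bullet$ defines a Schreier extension $\M^\bullet\times_\phi\HH$. Its elements are the pairs $(m,g)$ with $g\in\HH_1$ and $m\in\M^{\row g}_1$. A word $[(m_1,g_1)|\dots|(m_n,g_n)]$ is a simplex if and only if $[g_1|\dots|g_n]\in\HH_n$ and, with $\sigma=\row{g_1|\dots|g_n}$ and $p_i=g_1\cdots g_i$, we have $m_i\in\M_1^{p_{i-1}^{-1}\sigma}$ for all $i$ and
\[
[\,m_1\,|\,t(g_1)(m_2)\,|\,\dots\,|\,t(g_1)\cdots t(g_{n-1})(m_n)\,]\in\M^\sigma_n.
\]
The product is
\begin{equation}\label{product}
(m,g)\,(m',h)=(m\cdot t(g)(m')\cdot\eta(g,h),\ gh).
\end{equation}
\item Every Schreier extension of $\HH$ by $\M$ is equivalent to some $\M^\bullet\times_\phi\HH$. The filtration $\M^\bullet$ and the outer action on it are invariants of the equivalence class.
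\item An outer action on $\M^\bullet$ comes from a Schreier extension if and only if its obstruction in $H^3(\HH;Z^\bullet)$ vanishes. The equivalence classes of Schreier extensions with this filtration and outer action then form a torsor under $H^2(\HH;Z^\bullet)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $(t',1)$ be the strict pair obtained from $\phi$ by \eqref{theta}, and put $\M^\bullet\times_\phi\HH=\E_{t'}$. The homotopy $\theta_g$ attaches $\eta(g,k)$ at the vertices of colour $gk$. So, writing $k_a=g^{-1}c(a)$,
\begin{equation}\label{strict}
(t'(g)x)_{ab}=\eta(g,k_a)^{-1}\cdot t(g)(x_{ab})\cdot\eta(g,k_b).
\end{equation}
We denote an edge $(g,(x_0,x_1))$ of $\E_{t'}$ by $(x_0,g)$.

A simplex over $[g_1|\dots|g_n]$ is a family $(x_0,\dots,x_n)$, where $x_0\in\M^\sigma_n$ is arbitrary and $x_0=t'(p_i)x_i$. Its $i$th edge is $(m_i,g_i)$, where $m_i=(x_{i-1})_{i-1,i}$ lies in $\M_1^{p_{i-1}^{-1}\sigma}$. By \eqref{strict}, the $i$th edge of $x_0$ is
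\[
y_i=t(p_{i-1})(m_i)\cdot\eta(p_{i-1},g_i),
\]
and $y_i$ determines $m_i$. For $n=2$ this gives \eqref{product}. Define $e_i\in N^\sigma$ by $e_0=1$ and $e_i=e_{i-1}\eta(p_{i-1},g_i)$. Then $t(g_1)\cdots t(g_i)=\cj{e_i}\,t(p_i)$, and so
\[
e_{i-1}\,y_i\,e_i^{-1}=t(g_1)\cdots t(g_{i-1})(m_i).
\]
By \eqref{gauge}, these elements form a simplex of $\M^\sigma$ if and only if the $y_i$ do. This proves the description of the simplices.

The construction of $\E_{t'}$ also gives its rows:
\begin{equation}\label{rows}
\begin{gathered}
\text{a finite set $\{(m_b,g_b)\}$ containing $(1,1)$ is a row if and only if}\\
\text{$\rho=\{g_b\}$ is a row of $\HH$ and $\{m_b\}$ is a row of $\M^\rho$.}
\end{gathered}
\end{equation}
Hence $(m,g)$ is dominant whenever $m\in N^{\row g}$. This applies to $(1,g)$ and to its inverse $(\eta(g^{-1},g)^{-1},g^{-1})$, so the extension is Schreier.

(b) Let $\tau\colon\E\to\HH$ be a Schreier extension, and choose elements $u_g$ as in the definition, with $u_1=1$. Let $\M^\sigma(B)$ consist of the restrictions to $B$ of elements of $F_\tau(A,c)$, for all $(A,c)\in\calc_\sigma$ with $B\subseteq c^{-1}(1)$. This defines an $\HH$-filtration. We claim that
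\[
\M^{c(A)}(A)\longrightarrow F_\tau(A,c),\qquad y\longmapsto(u_{c(a)}^{-1}\,y_{ab}\,u_{c(b)})_{a,b}
\]
is well defined and bijective.

A simplex $y\in\M^{c(A)}(A)$ is a face of a simplex of $\E$ whose row at each $a\in A$ has an element over $c(a)$. By dominance we may attach $u_{c(a)}$ at $a$, for each $a$ in turn, and the new vertices span the stated simplex. Conversely, the row of $x\in F_\tau(A,c)$ at $a$ has an element over $c(a)^{-1}$, so we may attach $u_{c(a)}^{-1}$ at each $a$. The new vertices have colour $1$, and so they span a simplex of $\M^{c(A)}$. The two constructions are mutually inverse, which proves the claim.

This bijection is natural and is the identity on $\M$. By Theorem~\ref{structure} and Lemma~\ref{reduction}, the extension is equivalent to some $\M^\bullet\times_\phi\HH$.

Applied to the germ of a filtration, the above definition of $\M^\sigma$ returns that filtration. So the filtration is an invariant. By Lemma~\ref{reduction}(a), every element of the group $\Gamma$ of Theorem~\ref{classification}(c) has the form $\partial\nu$ with $\nu[1]=1$, and hence acts trivially. Thus equivalence of $F$-extensions is ordinary equivalence, and the outer action is an invariant. Part (c) now follows from Theorem~\ref{classification} and Lemma~\ref{reduction}(b).
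\end{proof}

\begin{rmk}\label{bundles}
For the constant filtration $\M^\sigma=\M$ we have $N^\sigma=N(\M)$ and $Z^\sigma=Z(\M)$, and an outer action is a homomorphism $\HH\to B\Out(\M)$. Filtered twisting pairs are then the twisting pairs of \cite{BG}, and the formulae in (a) are those by which \cite[Theorem 4.5]{BG} describes all fibre bundles. So fibre bundles are exactly the Schreier extensions with constant filtration, and for them (c) is \cite[Theorem 4.11]{BG}.
\end{rmk}

\section{Quotients of localities}\label{Sloc}

In this section we apply the theory to localities, for a fixed prime $p$. We write $s^x=x^{-1}sx$ when $[x^{-1}|s|x]$ is a simplex. A \emph{locality} $(\LL,\Delta,S)$ consists of a finite partial group $\LL$, a maximal $p$-subgroup $S$, and a set $\Delta\ni S$ of subgroups of $S$ for which $\LL$ is \emph{objective} \cite[2.1, 2.8]{Ch2}. This means that $\Delta$ is closed under passing to conjugates and overgroups in $S$, and that $[x_1|\dots|x_n]$ is a simplex if and only if there are $P_0,\dots,P_n\in\Delta$ with $P_{i-1}^{x_i}=P_i$ for all $i$.

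Put $S_x=\{s\in S\mid s^x\in S\}$ and $S_X=\bigcap_{x\in X}S_x$. Conjugation by $x$ is an isomorphism $S_x\to S_{x^{-1}}$ \cite[2.6]{Ch2}. A set $X=\{1,x_1,\dots,x_n\}$ is a row if and only if $[x_1|x_1^{-1}|\dots|x_n|x_n^{-1}]$ is a simplex. By \cite[2.7]{Ch2}, this gives
\begin{equation}\label{locrows}
X\text{ is a row of }\LL\iff S_X\in\Delta.
\end{equation}

Let $\M$ be a partial normal subgroup of $\LL$, and put $Q=S\cap\M$. We use the following results of Chermak \cite[\S\S3--4]{Ch2}, in the form collected in \cite[\S3]{He}.
\begin{enumerate}
\item[(L1)] $Q$ is a maximal $p$-subgroup of $\M$.
\item[(L2)] The maximal cosets $\M x$ partition $\LL$. They are the fibres of an extension $\tau\colon\LL\to\LL/\M$ with kernel $\M$, and $\LL/\M$ is a locality with maximal $p$-subgroup $\bar S=\tau(S)$.
\item[(L3)] Each fibre contains an element $u$ with $Q\le S_u$ and $\tau(S_u)=\bar S_{\tau(u)}$, namely any $\uparrow$-maximal element.
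\end{enumerate}

\begin{thm}\label{localities}
Let $(\LL,\Delta,S)$ be a locality, let $\M$ be a partial normal subgroup, and put $\HH=\LL/\M$.
\begin{enumerate}[\rm(a)]
\item The quotient map $\tau\colon\LL\to\HH$ is a Schreier extension. A row $Y$ of $\M$ is a row of $\M^\sigma$ if and only if $S_Y\cap\tau^{-1}(\bar S_\sigma)\in\Delta$.
\item Every Schreier extension $\E$ of $\HH$ by $\M$ with the same filtration and outer action is a locality, and $\E/\M=\HH$.
\end{enumerate}
Hence the equivalence classes of localities with this abstract kernel are in bijection with $H^2(\HH;Z^\bullet)$.
\end{thm}

For the proof we restate the definition of a locality in terms of rows. Let $\E$ be a finite partial group and let $S$ be a $p$-subgroup of $N(\E)$. Then $S$ has commuting free actions on $\E_1$ on the left and on the right. If $sx=xs'$ with $s,s'\in S$, then attaching $s$ and $s'$ at the two ends of the edge $x$ shows that $s^x$ is defined and equals $s'$. Conversely, $s^x=s'$ implies $sx=xs'$. Thus $S_x$ is the stabilizer of the coset $xS$ under the left action.

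\begin{lmm}\label{criterion}
In this situation, $(\E,\Delta,S)$ is a locality for some $\Delta$ if and only if
\begin{enumerate}[\rm(i)]
\item $X\cup\{y\}$ is a row whenever $X$ is a row and $S_X\le S_y$; and
\item $|\E_1|/|S|$ is prime to $p$.
\end{enumerate}
\end{lmm}

\begin{proof}
Condition (i) is necessary by \eqref{locrows}. Assume (i), and let $\Delta$ consist of the overgroups in $S$ of the groups $S_X$, for $X$ a row. By (i), a finite set $Y\ni1$ is a row if and only if $S_Y\in\Delta$. We show that $\E$ is objective.

Let $x\in\E(A)$ have rows $X_a$, and let $s_a\in S$ for $a\in A$. If $s_ax_{ab}=x_{ab}s_b$ along a spanning tree, then this holds for all $a,b$, since the simplex $(s_ax_{ab}s_b^{-1})$ of \eqref{gauge} must equal $x$. Using stars as trees, we get $(S_{X_a})^{x_{ab}}=S_{X_b}$. So every simplex has a chain of subgroups as in the definition. If $S_X\le P\le S_y$ for a row $X$, then $P^y$ contains $S_Y$ for the row $Y=y^{-1}(X\cup\{y\})$. So $\Delta$ is closed under conjugation.

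Conversely, let $P_{i-1}^{y_i}=P_i$ with $P_0,\dots,P_n\in\Delta$. By induction, $[y_1|\dots|y_{n-1}]$ is a simplex. Using its spine as a tree, we see that its last row $X$ satisfies $P_{n-1}\le S_X$. Hence $X\cup\{y_n\}$ is a row, and $y_n$ can be attached at the last vertex.

Finally, when $\E$ is objective, $G=\{x\mid S_x=S\}$ is a group \cite[2.3]{Ch2}. It is the normalizer of $S$, so $S$ is a maximal $p$-subgroup of $\E$ if and only if $|G/S|$ is prime to $p$. As $G/S$ is the fixed set of $S$ on $\E_1/S$, this is equivalent to (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{localities}]
(a) For each $g\in\HH_1$ choose $u_g$ over $g$ as in (L3). Then $S_{u_g}$ is the full preimage of $\bar S_g$ in $S$, so it contains $S_y$ for every $y$ over $g$. By \eqref{locrows}, $u_g$ is dominant. With $u=u_g$ and $v=u_{g^{-1}}$ we have $S_{u^{-1}}\le S_v$ and
\[
|S_v|=|S_{v^{-1}}|\le|S_u|=|S_{u^{-1}}|.
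\]
Thus $S_{u^{-1}}=S_v$, and $u^{-1}$ is dominant too. By the proof of Theorem~\ref{schreier}(b), $Y$ is a row of $\M^\sigma$ exactly when $Y\cup\{u_g\mid g\in\sigma\}$ is a row of $\LL$. Now apply \eqref{locrows}.

(b) By Theorem~\ref{schreier} we may assume that $\LL=\M^\bullet\times_{(t,\eta)}\HH$ and $\E=\M^\bullet\times_{(t,z\eta)}\HH$, for a $2$-cocycle $z$ which we are free to change by a coboundary. The two partial groups have the same elements and, by \eqref{rows}, the same rows. We write $*$ for the product of $\E$.

\smallskip
\textbf{Step 1.} \emph{The coefficients.} By \eqref{locrows}, $S\le N(\LL)$. Attaching an element of $S$ at a vertex of colour $g$ shows that, for $g\in\rho$ and $r\in\bar S$, the set $\rho\cup\{gr\}$ is a row and $\M^{\rho\cup\{gr\}}=\M^\rho$. Hence
\begin{equation}\label{stable}
Z^{\sigma\cup\{gr\}}=Z^\sigma\qquad(g\in\sigma,\ r\in\bar S).
\end{equation}
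Similarly $Q\le N(\M^\sigma)$. As $Z^\sigma$ is central in $N(\M^\sigma)$, it follows from (L1) that every $p$-element of $Z^\sigma$ lies in $Q$.

\smallskip
\textbf{Step 2.} \emph{We may assume that $z(g,h)$ is a $p$-element whenever $g$ or $h$ lies in $\bar S$.} The groups $Z^\sigma$ are finite and abelian. Let $w$ be the component of $z$ of order prime to $p$, written additively. By \eqref{stable}, the formula
\[
b(g)=\frac1{|\bar S|}\sum_{r\in\bar S}w(g,r)
\]
defines a $1$-cochain. Averaging the cocycle identity on $[g|h|r]$ over $r\in\bar S$ gives $w(g,h)=\delta b(g,h)$ for $h\in\bar S$. After subtracting $\delta b$ we may assume that $w(g,r)=0$ for all $r\in\bar S$. The same identity then gives $w(g,hr)=w(g,h)$ for all $[g|h]\in\HH_2$. Next put
\[
b'(h)=\frac1{|\bar S|}\sum_{r\in\bar S}\up{r^{-1}}w(r,h),
\]
which is a $1$-cochain by \eqref{stable}. We have $b'(r)=0$ and $b'(hr)=b'(h)$, so $\delta b'(g,r)=0$ for $r\in\bar S$. Applying $r^{-1}$ to the cocycle identity on $[r|g|h]$ and averaging gives $w(g,h)=\delta b'(g,h)$ for $g\in\bar S$. Subtracting $\delta b'$ completes this step.

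\smallskip
\textbf{Step 3.} \emph{$\E$ is a locality.} Let $x,y\in\LL_1$, with at least one of them in $S$, and put $k=\tau(xy)$. By Step 2 and \eqref{stable}, $z(\tau x,\tau y)$ is a $p$-element of $Z^{\row k}$. Its preimage $\zeta$ under $t(k)$ lies in $Q$, by Step 1. Formula \eqref{product} gives
\[
x*y=(xy)\,\zeta\in(xy)S.
\]
By cancellation, $x*S=xS$ for all $x$. In particular $S$ is closed under $*$. Its elements can be added to every row of $\E$, so all words in $S$ are multipliable in $\E$. Being finite and cancellative, $(S,*)$ is therefore a $p$-subgroup of $N(\E)$.

For $s\in S$ we have $s*(x*S)=sxS$. So the sets $S_x$ are the same for $\E$ as for $\LL$. Conditions (i) and (ii) of Lemma~\ref{criterion} thus pass from $\LL$ to $\E$, and $\E$ is a locality. Finally, the fibres of $\E\to\HH$ are the cosets $\M*(1,g)$, and every coset lies in a fibre. So the fibres are the maximal cosets, and $\E/\M=\HH$.
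\end{proof}

\begin{expl}
Let $C\le\Sigma_3$ and $D\le\Sigma_4$ be Sylow $2$-subgroups of the symmetric groups, and let $V=O_2(\Sigma_4)$. Put $S=C\times D$ and $\Delta=\{S,\,1\times D,\,C\times V\}$. The corresponding locality of $\Sigma_3\times\Sigma_4$ is
\[
\LL=B(\Sigma_3\times D)\cup B(C\times\Sigma_4).
\]
It is an extension of $\HH=B\Sigma_4$ by $\M=B\Sigma_3$ with fibres of sizes $6$ and $2$, so it is not a bundle. If $\sigma\subseteq D$, then $\M^\sigma=\M$ and $Z^\sigma=1$. Otherwise $\M^\sigma=BC$ and $Z^\sigma=C$. Hence $H^*(\HH;Z^\bullet)$ is the relative cohomology $H^*(B\Sigma_4,BD;\mathbb F_2)$. Restriction to $D$ is injective in mod $2$ cohomology, so
\[
H^2(\HH;Z^\bullet)\cong H^1(D;\mathbb F_2)/H^1(\Sigma_4;\mathbb F_2)\cong\mathbb Z/2.
\]
There are thus exactly two equivalence classes of extensions with this abstract kernel, and both are localities. The groups $Z(\M)$ and $\Out(\M)$ are trivial, so they cannot detect this.
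\end{expl}

\section{Realization of obstructions}\label{Sreal}

We finish by showing that the obstruction group in Theorem~\ref{schreier} cannot be made smaller. The proof adapts the free group construction of Eilenberg and Mac Lane \cite[\S9]{EM}.

\begin{thm}\label{realization}
Let $Z^\bullet$ be the centre of an $\HH$-filtration $\M^\bullet$ with an outer action. Every class in $H^3(\HH;Z^\bullet)$ is the obstruction of an outer action on some $\HH$-filtration with centre $Z^\bullet$. In particular, every class in $H^3(\HH;A)$ is an obstruction, for every local coefficient system $A$ on $\HH$.
\end{thm}

\begin{proof}
The last assertion is the case of the constant filtration of $BA$. For the first, let $\kappa$ be a $3$-cocycle, and let filtered isomorphisms $t(g)$ represent the given outer action.

Let $\Phi$ be the free group on symbols $e(g,h)$, for $[g|h]\in\HH_2$ with $g,h\ne1$, and symbols $y_i(\rho,k)$, for $i=1,2$, rows $\rho$, and $k\in\rho$. Put $e(1,g)=e(g,1)=1$. Let $\Phi_\rho$ be generated by the $e(g,h)$ with $g,gh\in\rho$ and by the $y_i(\rho,k)$ for this particular $\rho$. Then $G_\rho=Z^\rho\times\Phi_\rho$ is a subgroup of the partial group $\M\times B\Phi$, and
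\[
\K^\sigma=\bigcup_{\rho\supseteq\sigma}BG_\rho
\]
is an $\HH$-filtration of $\K^{\{1\}}$. We have $e(g,h)\in N(\K^\sigma)$ whenever $\sigma\supseteq\row{g|h}$.

The group $Z^\sigma$ is central in every $G_\rho$ with $\rho\supseteq\sigma$. Conversely, an element of $Z(\K^\sigma)$ lies in a row with $y_1(\sigma,1)$. It therefore lies in $G_\sigma$, and hence in $Z(G_\sigma)=Z^\sigma$. So the centre of $\K^\bullet$ is $Z^\bullet$.

For $g\in\rho$, define a homomorphism $T_g\colon G_{g^{-1}\rho}\to G_\rho$ to be $t(g)$ on $Z^{g^{-1}\rho}$, and on the free generators by
\begin{align*}
T_g(e(h,k))&=\kappa(g,h,k)\,e(g,h)\,e(gh,k)\,e(g,hk)^{-1},\\
T_g(y_i(g^{-1}\rho,k))&=e(g,k)\,y_i(\rho,gk)\,e(g,k)^{-1}.
\end{align*}
The first formula also holds when $h$ or $k$ is $1$, and $T_1=\Id$. These homomorphisms agree on overlaps. Indeed, if $(z,v)$ lies in $G_{g^{-1}\rho}\cap G_{g^{-1}\rho'}$ with $\rho\ne\rho'$, then $v$ is a word in the $e(h,k)$ with $h,hk\in g^{-1}(\rho\cap\rho')$. Its image can be computed in $Z^{\rho\cap\rho'}\times\Phi$, and the image of $z$ is $t(g)(z)$ in both cases. We obtain maps $T_g\colon\K^{\row{g^{-1}}}\to\K^{\row g}$ that send $\K^{g^{-1}\rho}$ into $\K^\rho$.

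We claim that $T_gT_h=\cj{e(g,h)}T_{gh}$ over $\row{g|h}$. This is clear on the central factors. On the generators $y_i$ it follows from the first formula above, since $\kappa$ is central. On $e(k,l)$, expanding and cancelling gives
\[
T_gT_h(e(k,l))=\zeta\cdot e(g,h)\,e(gh,k)\,e(ghk,l)\,e(gh,kl)^{-1}\,e(g,h)^{-1},
\]
where $\zeta=\up g\kappa(h,k,l)\,\kappa(g,h,k)\,\kappa(g,hk,l)\,\kappa(g,h,kl)^{-1}$. As $\delta\kappa=1$, we have $\zeta=\kappa(gh,k,l)$, and the claim follows.

Taking $h=g^{-1}$ shows that the $T_g$ are filtered isomorphisms. They define an outer action on $\K^\bullet$ that induces the given action on $Z^\bullet$. By the formula for $T_g(e(h,k))$, the cocycle of Lemma~\ref{kappa} for the pair $(T,e)$ is $\kappa$.
\end{proof}

\begin{expl}\label{sphere}
Theorem~\ref{realization} fails if only constant filtrations are allowed. For these, the obstruction is pulled back along $\HH\to B\Out(\M)$, and this map factors through $B\pi_1(\HH)$. So the obstruction vanishes whenever $\pi_1(\HH)$ is free.

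Let $\Psi$ be the free group on $v_0,\dots,v_4$. Let $\HH\subseteq B\Psi$ consist of the simplices $(v_{f(a)}^{-1}v_{f(b)})_{a,b\in A}$ for which $f\colon A\to\{0,\dots,4\}$ is not surjective. This is a partial group with $21$ elements. It arises from the simplicial set of ordered simplices of the boundary of a $4$-simplex by identifying the five vertices, so it has the homotopy type of a wedge of $S^3$ and four circles. Thus $\pi_1(\HH)$ is free and $H^3(\HH;A)\cong A$ for constant coefficients $A$. Every nonzero class in this group is the obstruction of some filtration, and none is the obstruction to a fibre bundle.
\end{expl}

\end{document}
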